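\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{{\lfloor#1\rfloor}}
\newcommand{\ceil}[1]{{\lceil#1\rceil}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Acquaintance Time of Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One agent stands on each vertex of a connected graph $G$, and in every round the agents
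may swap places along a matching. The acquaintance time $\AC(G)$ is the least number of
rounds in which every two agents can be made adjacent at least once. Counting edges shows
that a $d$-regular graph on $n$ vertices needs at least $(n-1)/d-1$ rounds.

We prove that this bound is tight up to a constant factor for every connected
vertex-transitive graph of degree $O(\log n)$. More generally, every connected
vertex-transitive graph satisfies
\[
  \AC(G)=O\left(\frac nd\,\log\Big(2+\frac{d}{\log n}\Big)\right).
\]
Random circulant graphs show that the logarithmic factor is needed for $n^{0.9}\le d\le n/2$.
For every degree, $O(n/d)$ rounds suffice to acquaint $99\%$ of the pairs.

We also show that the acquaintance time of the $n$-vertex hypercube is
$(1+o(1))\,n/\log_2 n$. This answers a question of Benjamini, Shinkar and Tsur.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about how fast agents moving on a symmetric network can all meet one
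another. The model is due to Benjamini, Shinkar and Tsur~\cite{BST}. Every vertex of a
connected graph $G$ holds one agent. A round consists of choosing a matching and exchanging
the two agents on each of its edges. Two agents \emph{meet}, or become \emph{acquainted},
whenever they occupy adjacent vertices. The \emph{acquaintance time} $\AC(G)$ is the smallest
number of rounds in which all pairs can meet.

If $G$ has $n$ vertices and is $d$-regular, then only $nd/2$ pairs are adjacent at any moment.
Hence, as observed in~\cite{BST},
\begin{equation}\label{eq:counting}
  \AC(G)\ \ge\ \frac{n-1}{d}-1 .
\end{equation}
There are two natural reasons for this bound to be far from the truth. One is a bottleneck,
which keeps fresh agents away from most of the edges. The other is the coupon collector
effect. Even if the agents were rearranged at random in every round, the last pair would meet
only after about $(n/d)\log n$ rounds. To match~\eqref{eq:counting}, a constant fraction of
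all the meetings in the strategy must be first meetings.

It is natural to ask whether this can be achieved when the graph looks the same from every
vertex. The first open problem in~\cite{BST} is the case of the hypercube, for which the
bounds given there are $\Omega(n/\log n)$ and $O(n)$.

\subsection{Our results}

Our main result applies to all connected vertex-transitive graphs, and in particular to all
connected Cayley graphs. It makes no assumption about expansion, girth or diameter.

\begin{theorem}\label{thm:main}
Let $G$ be a connected vertex-transitive graph with $n\ge2$ vertices and degree $d$. Then
\[
  \AC(G)=O\left(\frac nd\,\log\Big(2+\frac{d}{\log n}\Big)\right).
\]
Moreover, for every $\eps\in(0,1/2)$ all but an $\eps$ fraction of the pairs can be acquainted
in $O(\frac nd\log\frac1\eps)$ rounds. The implied constants are absolute.
\end{theorem}

Together with~\eqref{eq:counting} this gives the following.

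\begin{corollary}\label{cor:main}
Connected vertex-transitive graphs of degree $d=O(\log n)$ have $\AC(G)=\Theta(n/d)$.
\end{corollary}

The bound~\eqref{eq:counting} remains valid if the agents may be permuted arbitrarily in each
round. So on these graphs, having to move along edges costs only a constant factor.

For the hypercube we also find the leading constant: its acquaintance time is
$(1+o(1))\,n/\log_2n$ (Proposition~\ref{prop:cube}). In the other direction,
Proposition~\ref{prop:circulant} shows that Theorem~\ref{thm:main} is tight for random circulant
graphs of expected degree between $n^{0.9}$ and $n/2$. Thus the theorem is optimal both for small
and for large degrees. We do not know whether it is optimal in between.

The proof of Theorem~\ref{thm:main} has three ingredients. First, we color the graph at random
with $\Theta(d)$ colors, and show that teams of agents can tour all the color classes
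simultaneously in $O(n/d)$ rounds. An agent who sits still meanwhile meets the teams whose colors
appear around its seat. Second, we stop collecting coupons once an agent misses only $O(\log n)$
teams. At that point there are enough seats to give it one that sees all the missing colors.
Third, each agent has to be a traveler for some pairs and a sitter for others. Splitting the teams
into travelers and sitters in the obvious way would take $\log d$ separate runs. We avoid this loss
by interleaving the two roles when the diameter is small, and by working in many balls in
parallel when it is large.

\subsection{Related work}

Angel and Shinkar~\cite{AS} proved that $\AC(G)=O(\Delta n)$ for graphs of maximum degree
$\Delta$, and deduced the optimal general bound $O(n^{1.5})$. Applied to a spanning tree of bounded
degree, their theorem gives $O(n)$ for vertex-transitive graphs. We know of no better published
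bound for this class, or for the hypercube.

Bounds close to~\eqref{eq:counting} were known for random graphs. Kinnersley, Mitsche and
Pra{\l}at~\cite{KMP} showed that $\AC(G(n,p))=O(\log(n)/p)$ with high probability above the
Hamiltonicity threshold, and that this is tight for $n^{-1/2+\eps}\le p\le1-\eps$. Dudek and
Pra{\l}at~\cite{DP} treated the range near the connectivity threshold. M\"uller and
Pra{\l}at~\cite{MP} showed that random geometric graphs attain the counting bound up to a constant
factor, using the large cliques in these graphs.

We borrow two devices from~\cite{BST}, both also used in~\cite{MP}: handling a bounded number of
classes of agents two at a time, and running a strategy for the path on whole blocks of agents.
Our lower bound adapts the union bound of~\cite{KMP}. We also use Valiant's idea of routing through a
random intermediate vertex~\cite{Val}, and the theorems quoted in the next section.

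\section{Definitions and Notation}\label{sec:defs}

Logarithms are to base $2$, and $[k]=\{1,\dots,k\}$. For a set of vertices $W$ we write $N(W)$ for
the set of vertices that have a neighbor in $W$. The ball of radius $\rho$ around $v$ is
$B(v,\rho)$. In a vertex-transitive graph its size does not depend on $v$, and we denote it by
$\beta(\rho)$. A \emph{strategy} is a sequence of matchings. Running it backwards returns all the
agents to their original places; we call this \emph{undoing} the strategy.

We use four known results.

\begin{theorem}[\cite{AS}]\label{thm:AS}
A connected graph with $n$ vertices and maximum degree $\Delta$ has acquaintance time at most
$20\Delta n$.
\end{theorem}

The second is the packet routing theorem of Leighton, Maggs and Rao, with constant edge queues.
Only the sequence of edges on each path plays a role in it, so parallel edges are allowed.

\begin{theorem}[\cite{LMR}]\label{thm:LMR}
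There is a positive integer $q_0$ with the following property. Suppose that packets are given paths
in a directed network, that each path has at most $\ell$ edges and repeats none, and that each edge
lies on at most $\ell$ paths. Then the packets can be delivered in $O(\ell)$ steps, in each of which
a packet either waits or crosses its next edge, so that at all times each edge is the last edge
crossed by at most $q_0$ undelivered packets.
\end{theorem}

The third is a form of the rounding theorem of Karp et al. We recall its short proof.

\begin{theorem}[\cite{KLRTVV}]\label{thm:round}
Let $X_1,\dots,X_m$ be finitely supported random vectors with nonnegative entries and
$\|X_i\|_1\le\ell$. Then one can choose $x_i$ in the support of $X_i$ so that each coordinate of
$\sum_i x_i$ exceeds that of $\sum_i\E X_i$ by at most $\ell$.
\end{theorem}

\begin{proof}
Start with the weights $y_{i,x}=\Pr[X_i=x]$, and call a weight free if it is in $(0,1)$. Discard
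coordinate $j$ as soon as $\sum_{\rm free}(1-y_{i,x})\,x(j)\le\ell$; it can then grow by at most $\ell$.
While there are free weights, fewer than $\sum_{\rm free}(1-y_{i,x})$ coordinates remain, and exactly
$\sum_{\rm free}y_{i,x}$ indices $i$ have free weights. So we can move the free weights along a line,
preserving the remaining coordinates of $\sum y_{i,x}x$ and the equations $\sum_xy_{i,x}=1$, until one
of them reaches $0$ or $1$. Repeat until no weight is free.
\end{proof}

The fourth is due to Lau, Naor, Salavatipour and Singh.

\begin{theorem}[\cite{LNSS}]\label{thm:LNSS}
Let $Z$ be a set of vertices in a graph, and let $b$ be an integer. Let $F$ be a random connected
subgraph containing $Z$, with $\E\deg_F(v)\le b$ for all $v$. Then there is a random tree $T$
containing $Z$, of maximum degree at most $2b+3$, such that $\Pr[e\in T]\le2\Pr[e\in F]$ for
every edge $e$.
\end{theorem}

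To obtain this formulation, note that $x_e=\Pr[e\in F]$ is feasible for the cut relaxation of the
Steiner tree problem with degree bound $b$. For any nonnegative edge costs, the rounding algorithm
of~\cite{LNSS} gives a tree of maximum degree at most $2b+3$ and at most twice the cost of $x$. By linear
programming duality, $2x$ dominates a convex combination of such trees.

\subsection{Cells and routing}

\begin{claim}\label{claim:partition}
Let $G$ be connected and vertex-transitive, and let $s\in[n]$. Then $V(G)$ can be partitioned into
sets of size between $s$ and $8s$, each spanned by a tree of maximum degree at most $7$.
\end{claim}

\begin{proof}
The image of a spanning tree under a uniformly random automorphism has expected degree less than $2$
at every vertex. By Theorem~\ref{thm:LNSS} there is a spanning tree of maximum degree at most $7$.
Root it, and repeatedly remove a lowest vertex that has at least $s$ descendants (counting itself),
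together with these descendants. Each piece has at most $7s$ vertices. Add the fewer than $s$
remaining vertices to the last piece.
\end{proof}

Let $q=32q_0+4$ and $Q=2q+1$. Given a connected vertex-transitive graph $G$ with $n\ge Q$, fix a
partition as above with $s=Q$, and call its parts \emph{cells}. The agents in a cell can be
rearranged arbitrarily in $O(1)$ rounds. Let $H$ be the graph on the cells in which two cells are
adjacent if $G$ has an edge between them. The \emph{length} of a walk in $H$ is its number of
terms, and each term counts as a \emph{visit} to a cell.

A set of vertices is \emph{spread} if it has at most one vertex in each cell. We will follow only
some of the agents, called \emph{tokens}, and treat the others as empty space.

\begin{lemma}\label{lem:routing}
Let $\Sigma$ be a spread set, whose elements we call seats. Give the tokens distinct destinations,
and suppose that each cell contains at most two tokens and at most two destinations. Some tokens,
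called sitters, are on seats and have these seats as their destinations. Each other token is given
a random walk in $H$ from its cell to the cell of its destination. Suppose that
\begin{enumerate}
\item each walk has length at most $\ell$ and visits no cell more than $16$ times, and
\item the expected total number of visits to each cell is at most $\ell$.
\end{enumerate}
Then there are outcomes of the walks, and a strategy of $O(\ell)$ rounds that brings all the tokens
to their destinations, with the following property. A token whose walk visits a cell $c$ meets every
sitter whose seat has a neighbor in $c\setminus\Sigma$. The strategy touches only cells that contain
tokens or lie on the walks.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:round} we can fix the walks so that each cell gets at most $2\ell$ visits. Form a
network on the two nodes $0,1$, with an edge $e(c,j,\delta)$ from $\delta$ to $1-\delta$ for every
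cell $c$, every $j\in[16]$ and $\delta\in\{0,1\}$. If the $i$'th term of a walk is its $j$'th visit to
$c$, replace that term by $e(c,j,i\bmod2)$. The resulting paths repeat no edge, so
Theorem~\ref{thm:LMR} schedules them in $O(\ell)$ steps.

Keep each token in the cell of the last edge that its packet crossed, or in its original cell if
there is none. Between steps, a cell then holds at most $32q_0+4=q$ tokens. In one step it takes part
in at most $2q$ moves, so the moves can be split into $4q$ batches, each involving disjoint pairs of
cells. At no time does a cell hold more than $2q<Q$ tokens. To make a move, rearrange the two cells so
that the token and a non-token are at the ends of an edge joining them, and swap. Thus a step takes
$O(1)$ rounds.

After each step go through $O(1)$ arrangements, in all the cells in parallel, in which the sitters are
on their seats and each other token in a cell $c$ appears at least once on each vertex of
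$c\setminus\Sigma$. This produces the required meetings. At the end, rearrange the cells to put the
tokens on their destinations.
\end{proof}

\section{Two Concrete Examples}\label{sec:examples}

We begin with the hypercube, where linear algebra lets us use almost every edge in almost every round.

\begin{proposition}[$\AC$ of the hypercube]\label{prop:cube}
The $d$-dimensional hypercube has acquaintance time $\left(1+O(\frac{\log d}{d})\right)2^d/d$.
\end{proposition}

\begin{proof}
The lower bound is~\eqref{eq:counting}. For the upper bound let $d$ be large, and label both the
vertices and the agents by $\F_2^d$. To a basis $b_1,\dots,b_d$ associate the configuration in which
vertex $z$ holds agent $\sum_jz_jb_j$. In this configuration agents $x,y$ are adjacent exactly when
$x+y$ is in the basis. So it is enough to pass through bases that together contain all the nonzero
vectors. Any configuration can be reached from any other in at most $2d$ rounds~\cite{ACG}.

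Let $r=\ceil{2\log d}$. We keep $b_1,\dots,b_r$ fixed, and denote their span by $L$. For $i\le r$
consider the matching formed by the edges in direction $i$ on which $z_{r+1}+\dots+z_d=1$. Swapping
along it replaces $b_j$ by $b_j+b_i$ for all $j>r$ at once. If we choose the directions according to
a Gray code, then within $2^r$ rounds every $b_j$ with $j>r$ runs through its entire coset $b_j+L$.

Identify $\F_2^d/L$ with the field of order $2^{d-r}$. Any $d-r$ consecutive powers of a primitive
element are linearly independent over $\F_2$. Hence the nonzero cosets are covered by
$\ceil{2^{d-r}/(d-r)}$ bases of the quotient. For each of them, route to a corresponding
configuration and run the Gray code. Finally, handle each nonzero vector of $L$ by routing to some basis
that contains it. The number of rounds is at most
\[
  \left\lceil\frac{2^{d-r}}{d-r}\right\rceil(2^r+2d)+2^r\cdot2d
  =\left(1+O\Big(\frac{\log d}{d}\Big)\right)\frac{2^d}{d}. \qedhere
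\]
\end{proof}

Our second example shows that symmetry does not always remove the coupon collector effect. Call
$\{x,-x\}$ the \emph{class} of a nonzero $x\in\Z_n$. In the random circulant graph with parameter $p$,
each class is chosen independently with probability $p$, and two elements of $\Z_n$ are adjacent if
the class of their difference is chosen.

\begin{proposition}[$\AC$ of random circulant graphs]\label{prop:circulant}
Let $n^{-0.1}\le p\le1/2$. With high probability the random circulant graph $G$ is connected, has
degree $d=(1+o(1))pn$, and satisfies $\AC(G)=\Omega(\frac nd\log n)$.
\end{proposition}

\begin{proof}
The degree is concentrated, and with high probability some generator of $\Z_n$ is chosen. Let
$t=\floor{\ln(n)/(200p)}\le n^{0.11}$ and $s=\ceil{n^{0.15}}$.

Fix any $t$ configurations. To each pair of agents associate the set of at most $t$ classes of the
differences of their positions. Choose $s$ distinct agents at random. For two different pairs among
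them and any two times, the classes coincide with probability at most $2/(n-s)$. To see this, reveal
last an agent that belongs to only one of the pairs. Since $s^4t^2=o(n)$, there are $s$ agents whose
$\binom s2$ sets of classes are pairwise disjoint.

There are at most $n^{st}$ ways to list the positions of $s$ agents at $t$ times. For a list with
pairwise disjoint sets of classes, the probability over $G$ that all the pairs meet is at most
\[
  \big(1-(1-p)^t\big)^{\binom s2}\le\exp\left(-n^{-0.01}\binom s2\right)=\exp(-\Omega(n^{0.29})).
\]
As $n^{st}=\exp(O(n^{0.26}\log n))$, with high probability no $t$ configurations acquaint all the pairs.
\end{proof}

\section{Tours in Vertex-Transitive Graphs}\label{sec:tours}

From now on $G$ is connected and vertex-transitive, with $n$ vertices and degree $d$. For bounded $d$,
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:AS}. We therefore assume that $d$, and hence $n$,
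exceeds a sufficiently large absolute constant.

Call an integer $\rho\ge10Q$ a \emph{good radius} if $\beta(4\rho)\le10^{39}\beta(\rho)$. In this section
we fix a vertex $o$ and a good radius $\rho$, and put $m=\beta(\rho)$. The main case is $\rho=n$, in
which the ball $B(o,\rho)$ is the whole graph. Let $\C$ be the set of cells that meet $B(o,\rho+1)$.
These cells lie in $B(o,2\rho)$, and so $|\C|=\Theta(m)$. All the cells used in this section lie in
$B(o,5\rho)$.

\subsection{A random backbone}

We first find a small random tree that passes near every vertex, but rarely through any given one.

\begin{claim}\label{claim:backbone}
There is a random tree $W$ in $B(o,4\rho+2)$ with $O(m/d)$ vertices such that
\begin{enumerate}
\item every vertex of $B(o,2\rho)$ has at least $d/2$ neighbors in $N(W)$, and
\item $\Pr[x\in W]=O(1/d)$ and $\E\deg_W(x)=O(1/d)$ for every vertex $x$.
\end{enumerate}
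\end{claim}

\begin{proof}
We grow a tree $W_0$ greedily, starting from $\{o\}$. Call a vertex deficient if it has fewer than
$d/2$ neighbors in $N(W_0)$. While $B(o,3\rho)$ contains a deficient vertex, take such a vertex $z$
closest to $o$. Then $z\notin W_0$, and the vertex before $z$ on a shortest path from $o$ is not
deficient. Hence $z$ is within distance $3$ of $W_0$, and we attach it by a shortest path. This adds
more than $d/2$ vertices of $B(o,4\rho)$ to $N(W_0)$. So the process ends with
$|W_0|\le1+6\beta(4\rho)/d=O(m/d)$.

Let $g$ be a uniformly random automorphism conditioned on $g(o)\in B(o,\rho)$, and let $W=g(W_0)$.
Item~1 holds because $B(o,2\rho)\seq B(g(o),3\rho)$. We conditioned on an event of probability $m/n$,
so $\Pr[g(w)=x]\le1/m$ for all $w,x$. Summing over $w\in W_0$, with weight $1$ or $\deg_{W_0}(w)$, gives
Item~2.
\end{proof}

Fix a vertex $z_c$ in each cell $c\in\C$. Given $W$, let $u_c$ be a uniformly random neighbor of $z_c$
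in $N(W)$, and let $w_c$ be a neighbor of $u_c$ in $W$. We call $(z_c,u_c,w_c)$ the \emph{detour} of $c$.
For any cell $c'$ put $a(c,c')=\Pr[u_c\in c']+\Pr[w_c\in c']$. For some absolute constant $C$ we have
\begin{equation}\label{eq:detours}
  a(c,c')\le C/d \qquad\mbox{and}\qquad \sum_{c\in\C}a(c,c')\le C .
\end{equation}
Indeed, for each vertex $x$ we have $\Pr[u_c=x\mid W]\le2/d$ and $\Pr[w_c=x]\le\Pr[x\in W]$, which gives
the first bound. Since $x$ has $d$ neighbors, $\sum_c\Pr[u_c=x\mid W]\le2$. Consequently
$\sum_c\Pr[w_c=x\mid W]$ is at most $2d$ if $x\in W$, and it is zero otherwise. This gives the second bound.

Two detours together with $W$ form a connected subgraph of $G$. Choosing a path in its image in $H$
gives the following.

\begin{corollary}\label{cor:paths}
Any two cells of $\C$ are joined by a random path in $H$ of length $O(m/d)$ that contains each other
cell with probability $O(1/d)$.
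\end{corollary}

By Lemma~\ref{lem:routing}, tokens in the cells of $\C$ can therefore be sent to any distinct destinations in
these cells in $O(m/d)$ rounds, provided that each cell has at most two tokens and two destinations.

\subsection{Seats and colors}

Choose a uniformly random vertex in each cell. A given vertex is chosen with probability at least
$1/(8Q)$. Conditioned on this, the expected number of its chosen neighbors is at most $d/Q\le d/4$.
By Markov's inequality and averaging, there is a spread set $\Sigma\seq B(o,\rho)$ with
$|\Sigma|\ge m/(16Q)$, each of whose vertices has at least $d/2$ neighbors outside $\Sigma$. We fix
$\Sigma$ as our set of seats. For a seat $v$ let $\C(v)\seq\C$ be the set of cells that contain a
neighbor of $v$ outside $\Sigma$. Put $k=\floor{d/(160Q)}$, so that $k=\Theta(d)$ and
$|\C(v)|\ge d/(16Q)\ge10k$.

A \emph{coloring} is an outcome of the following experiment.
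\begin{enumerate}
\item Give each cell of $\C$ an independent uniformly random color in $[k]$.
\item For each color $i$ and cell $c'$, let $\lambda_i(c')$ be the sum of $a(c,c')$ over the cells $c$
that received color $i$ in step~1.
\item Whenever $\lambda_i(c')>1$, erase the color of every cell $c$ of color $i$ with $a(c,c')>0$.
\end{enumerate}
Let $Z_i$ be the set of cells that keep color $i$. By construction,
\begin{equation}\label{eq:light}
  \sum_{c\in Z_i}a(c,c')\le1\qquad\mbox{for all $i$ and $c'$.}
\end{equation}
A color $i$ is \emph{small} if $|Z_i|\le100|\C|/k$. All but at most $k/100$ of the colors are small.
The \emph{view} of a seat $v$ is the set $\tau(v)=\{i: Z_i\cap\C(v)\ne\emptyset\}$.

\begin{claim}\label{claim:views}
For every seat $v$, the distribution of $\tau(v)$ is invariant under permutations of the colors, and
$\Pr[|\tau(v)|\ge3k/4]\ge0.99$. For all but $d^{O(1)}$ seats $v'$, the views $\tau(v)$ and $\tau(v')$ are
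independent.
\end{claim}

\begin{proof}
The experiment treats all the colors alike. If $a(c,c')>0$, then $c$ and $c'$ are within distance $2$ in
$H$. So $\tau(v)$ is determined by the initial colors of the cells within distance $5$ of the cell of
$v$. Since $H$ has maximum degree $O(d)$, the last statement follows.

Before the erasures, a given color is absent from $\C(v)$ with probability at most $e^{-10}$. So more than
$k/4$ colors are absent with probability at most $4e^{-10}$. By~\eqref{eq:detours} and the inequality
$e^x\le1+2x$ on $[0,1]$,
\[
  \E\, e^{d\lambda_i(c')/C}\le\prod_{c\in\C}\left(1+\frac{2d\,a(c,c')}{Ck}\right)\le e^{2d/k}=O(1).
\]
Hence $\Pr[\lambda_i(c')>1]=O(e^{-d/C})$. Only $O(d^4)$ pairs $(i,c')$ can cause an erasure in $\C(v)$,
and so for large $d$ such an erasure has probability less than $0.001$.
\end{proof}

The next lemma says that all the color classes can be toured at the same time.

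\begin{lemma}\label{lem:tours}
Fix a coloring, and place tokens on distinct seats. Assign small colors to some or all of the tokens,
each color to $O(m/d)$ of them. Then each token of color $i$ has a random closed walk in $H$, starting in
its own cell and visiting every cell of $Z_i$, such that
\begin{enumerate}
\item each walk has length $O(m/d)$ and visits no cell more than $14$ times, and
\item the expected total number of visits to each cell is $O(m/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be a small color. We may assume that $Z_i\neq\emptyset$. Let $F_i$ be the image in $H$ of the union
of $W$ with the detours of the cells in $Z_i$. This graph is connected, contains $Z_i$, and has $O(m/d)$
edges. For each cell $c'$,
\[
  \E\deg_{F_i}(c')\ \le\ O(1/d)+\mathbf 1[c'\in Z_i]+2\sum_{c\in Z_i}a(c,c').
\]
The right-hand side is at most $4$ by~\eqref{eq:light}. Its sum over $i$ is $O(1)$ by~\eqref{eq:detours},
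because the sets $Z_i$ are disjoint.

Theorem~\ref{thm:LNSS} gives a random tree $T_i$ that contains $Z_i$ and has maximum degree at most $11$.
Condition on the event that its number of edges is at most twice the expectation. Then $T_i$ always has
$O(m/d)$ edges, and $\Pr[e\in T_i]\le4\Pr[e\in F_i]$ for every $e$.

Fix a cell $c_i\in Z_i$. A token of color $i$ goes to $c_i$ along a path from Corollary~\ref{cor:paths},
performs a depth-first traversal of $T_i$, and returns along the same path. It visits each cell at most
$1+12+1$ times. The expected number of visits to $c'$ in all the traversals is at most
\[
  O(m/d)\cdot\sum_i\big(4\,\E\deg_{F_i}(c')+\mathbf 1[c'=c_i]\big)=O(m/d).
\]
There are $O(m)$ connecting paths, of which $O(m/d)$ have $c'$ as an endpoint. So these too contribute
$O(m/d)$ visits in expectation.
\end{proof}

Applying Lemma~\ref{lem:routing} to these walks, with the uncolored tokens as sitters, gives our basic step.
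We call it a \emph{phase}.

\begin{corollary}\label{cor:phase}
In the setting of Lemma~\ref{lem:tours} there is a strategy of $O(m/d)$ rounds in which an uncolored token
on a seat $v$ meets all the tokens whose colors are in $\tau(v)$, and at the end of which every token is
back on its seat.
\end{corollary}

\section{The Upper Bound}\label{sec:upper}

Write $\Lambda=\log(2+d/\log n)$. Say that $G$ is \emph{$t$-fast} if there are a spread set $S$ of size
$\Omega(n)$ and a strategy of $O(t)$ rounds in which all the agents that start in $S$ meet one another.
As always, the implied constants are absolute. We derive the bound on $\AC(G)$ from four claims.

\begin{claim}\label{claim:amplify}
If $G$ is $t$-fast, then $\AC(G)=O(t+n/d)$.
\end{claim}

\begin{claim}\label{claim:logd}
The graph $G$ is $(\frac nd\log d)$-fast.
\end{claim}

\begin{claim}\label{claim:small}
If $d\le\log^2n$ and $\diam(G)\le\sqrt n$, then $G$ is $(\frac nd\Lambda)$-fast.
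\end{claim}

\begin{claim}\label{claim:large}
If $d\le\log^2n$ and $\diam(G)>\sqrt n$, then $G$ is $(\frac nd\Lambda)$-fast.
\end{claim}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
If $d>\log^2n$, then $\log d\le2\Lambda$. So in every case one of
Claims~\ref{claim:logd}--\ref{claim:large} shows that $G$ is $(\frac nd\Lambda)$-fast, and
Claim~\ref{claim:amplify} applies.
\end{proof}

We now prove the claims. Except in Sections~\ref{sec:seats} and~\ref{sec:large}, we use
Section~\ref{sec:tours} with $\rho=n$, so that $m=n$ and $\C$ consists of all the cells.

\subsection{Graphs of arbitrary degree}\label{sec:alldegrees}

\begin{proof}[Proof of Claim~\ref{claim:amplify}]
Partition $V(G)$ into $O(1)$ spread sets of size at most $|S|/2$. For each two of these sets, take their
agents as tokens and send them to distinct vertices of $S$. By Corollary~\ref{cor:paths} and
Lemma~\ref{lem:routing} this takes $O(n/d)$ rounds. Run the strategy for $S$, and then undo everything.
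\end{proof}

Apply Claim~\ref{claim:partition} with $s=\ceil{n/k}$. This gives at most $k$ parts, each of size $O(n/d)$.
The tokens that start in the same part form a \emph{team}. By Theorem~\ref{thm:AS}, applied to the trees
spanning the parts, the pairs within all the teams can be acquainted in $O(n/d)$ rounds, and these rounds
can then be undone. So we only need to consider pairs from different teams.

\begin{proof}[Proof of Claim~\ref{claim:logd}]
By Claim~\ref{claim:views} there is a coloring for which the set $S_0$ of seats with $|\tau(v)|\ge3k/4$ has
size at least $|\Sigma|/2$. The view of each such seat contains at least $k/2$ small colors. Take the agents
on $S_0$ as tokens.

Consider the following random phase. Choose a uniformly random injection from the teams to the colors, and
toss a fair coin for each team. A team receives its color if the coin shows heads and the color is small.
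The other teams sit. By Corollary~\ref{cor:phase}, a given token meets all the members of a given other team
with probability at least $1/8$. After $\ceil{8\ln(2k)}$ independent phases, it has met all the other teams
with probability at least $1/2$. Fix an outcome in which this holds for at least half of the tokens, and let
$S$ be the set of their seats.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Since $d$ is large, most pairs of tokens on $S_0$ are in different teams. So some outcome of a single random
phase acquaints $\Omega(n^2)$ pairs of them. Repeat the proof of Claim~\ref{claim:amplify} with $S_0$ and this
phase, choosing the destinations by a uniformly random injection into $S_0$. This takes $O(n/d)$ rounds, and
each pair of agents meets with probability $\Omega(1)$. After $O(\log\frac1\eps)$ independent repetitions,
the expected fraction of pairs that have not met is at most $\eps$.
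\end{proof}

\subsection{Choosing the last seat}\label{sec:seats}

The factor $\log d$ above came from waiting until a seat has seen every color. The following lemma lets us
stop earlier and finish with one change of seats.

\begin{lemma}\label{lem:complete}
In the setting of Section~\ref{sec:tours}, suppose that $d\le\log^2n$ and $m\ge n^{1/4}$. Let
$\Sigma_0\seq\Sigma$ have size $\sigma=\Omega(m)$. Then for some $t=O(\Lambda)$ there are $t+1$ colorings in
which all colors are small, a set $S\seq\Sigma_0$ with $|S|\ge\sigma/20$, and an injection
$f:S\to\Sigma_0$, such that
\[
  \tau_1(v)\cup\dots\cup\tau_t(v)\cup\tau_{t+1}(f(v))=[k]\qquad\mbox{for all }v\in S.
\]
Here $\tau_j$ denotes the view in the $j$'th coloring.
\end{lemma}

\begin{proof}
Let $s=\floor{\min(k/4,\log(n)/100)}$, $h=\ceil{3k/4}$ and $t=\ceil{\log_3(10k/s)}=O(\Lambda)$. Choose
$t+1$ independent colorings. By Claim~\ref{claim:views}, a given color is missing from a given view with
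probability less than $1/3$. So with probability at least $0.9$, at most $s$ colors are missing from
$\tau_1(v)\cup\dots\cup\tau_t(v)$. In that case let $L(v)$ be a uniformly random set of $s$ colors that
contains the missing ones. Similarly, if $|\tau_{t+1}(w)|\ge h$, let $R(w)$ be a uniformly random subset of
$\tau_{t+1}(w)$ of size $h$. These additional choices are made independently. By symmetry, $L(v)$ and $R(w)$
are each uniformly distributed among the sets of their size, conditioned on being defined.

Form a bipartite graph on two copies of $\Sigma_0$ by joining $v$ to $w$ when $L(v)$ and $R(w)$ are defined
and $L(v)\seq R(w)$. We need a matching of size $\sigma/20$ in this graph. Put
\[
  p=\binom hs\Big/\binom ks\ \ge\ \Big(\frac{h-s}{k}\Big)^s\ \ge\ 2^{-s}\ \ge\ n^{-0.01}.
\]
The number $X$ of edges satisfies $\E X\ge p\sigma^2/2$. Given $L(v)$, each edge at $v$ is present with
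probability at most $p$, and is pairwise independent of all but $d^{O(1)}$ of the other edges at $v$. Hence
\[
  \E\deg(v)^2\le(p\sigma)^2+d^{O(1)}p\sigma\le2(p\sigma)^2 .
\]
The same holds on the other side, by conditioning on $R(w)$. So the sum $Y$ of the squares of all the
degrees satisfies $\E Y\le4p^2\sigma^3$.

The weights $1/(\deg v+\deg w)$ on the edges form a fractional matching. Since the graph is bipartite, its
matching number $\nu$ is at least their sum. By the Cauchy--Schwarz inequality $X^2\le\nu Y$, and by the same
inequality
\[
  \E\nu\ \ge\ \frac{(\E X)^2}{\E Y}\ \ge\ \frac{\sigma}{16}.
\]
Finally, $|\C|/k\ge n^{1/5}$, so by the Chernoff bound all the colors in all the colorings are small with
probability $1-o(1)$. Since $\nu\le\sigma$, some outcome has both this property and $\nu\ge\sigma/20$.
\end{proof}

\subsection{Graphs of small diameter}\label{sec:small}

In a phase, only the sitters are guaranteed to meet the teams in their view. When the diameter is small we
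can give this guarantee to all the tokens at once. The idea is to cut each tour into pieces and to perform
each piece twice, at times chosen so that the other teams sit during at least one of the two.

\begin{lemma}\label{lem:interleave}
Suppose that $d\le\log^2n$ and $D=\diam(G)\le\sqrt n$. Fix a coloring in which all colors are small. Place
tokens on distinct seats and assign a color to every token, each color to $O(n/d)$ of them. Then there is a
strategy of $O(n/d)$ rounds in which the token on a seat $v$ meets all the tokens whose colors are in
$\tau(v)$ and differ from its own, and at the end of which every token is back on its seat.
\end{lemma}

\begin{proof}
Let $\kappa=\floor{\log(n)/10}$. Since $k\le\kappa^3$, we can label the colors by distinct strings in
$[\kappa]^3$. We run the following procedure once for each of the three coordinates. Fix a coordinate, and
call the corresponding entry in the label of a token's color its \emph{digit}.

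The procedure has one time slot for every set $X\seq[\kappa]$. A token with digit $j$ may travel in slot $X$
only if $j\in X$. The slots that contain $j$ split into $r=2^{\kappa-2}$ pairs of the form
\begin{equation}\label{eq:pairs}
  \big\{\,X,\ ([\kappa]\setminus X)\cup\{j\}\,\big\}.
\end{equation}
Every digit other than $j$ is absent from one of the two sets in such a pair.

Let $\ell=\Theta(n/d)$ bound both the lengths and the expected numbers of visits in Lemma~\ref{lem:tours}.
Note that $\ell/r\ge n^{0.8}\ge D$. Put $b=\ceil{2\ell/r}$. Each token independently does the following.
\begin{enumerate}
\item It samples its walk from Lemma~\ref{lem:tours}.
\item It chooses a uniformly random residue modulo $b$, and cuts the walk after every term whose index has
this residue. This gives at most $\ell/b+2\le r$ pieces, each of length at most $b$.
\item It assigns the pieces to its $r$ pairs of slots by a uniformly random injection.
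\item It joins both ends of each piece to its own cell. To join cells $c$ and $c'$, it chooses a uniformly
random vertex $y$ and uniformly random shortest paths from $z_c$ and $z_{c'}$ to $y$, and takes a path in the
image of their union in $H$.
\end{enumerate}
In both slots of the pair assigned to a piece, the token goes to the start of the piece, follows it, and
returns to its seat. In all the other slots it sits. Each of these walks has length $b+O(D)=O(\ell/r)$ and
visits no cell more than $16$ times.

Fix a slot and a cell $c$. The pieces assigned to this slot visit $c$ at most $\ell/r$ times in expectation.
A term of a walk is the first or last term of a piece with probability at most $2/b$, except for the two ends
of the walk, which are in the token's own cell. So the expected number of ends of pieces at $c$ in this slot is
at most $(2\ell/b+2)/r\le2$. Thus every cell is an endpoint of $O(1)$ joining paths in expectation.

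Let $\pi(z,x)$ be the probability that the random shortest path from $z$ to a random vertex contains $x$. By
transitivity $\sum_z\pi(z,x)$ does not depend on $x$, and so it is at most $D+1$. Hence the joining paths of a
slot visit each cell $O(D)$ times in expectation.

The total number of visits to a cell in a slot is therefore a sum of independent variables in $[0,16]$, one for
each token, with mean $O(\ell/r)$. By the Chernoff bound and a union bound, there is an outcome in which it is
$O(\ell/r)$ for all cells and slots. Fix this outcome. Lemma~\ref{lem:routing} carries out each slot in
$O(\ell/r)$ rounds, and so the $4r$ slots take $O(\ell)$ rounds.

Finally, consider the token on a seat $v$ and a token of a different color $i\in\tau(v)$. In one of the three
runs their digits differ. Some piece of the second token's walk visits a cell of $Z_i\cap\C(v)$.
By~\eqref{eq:pairs}, the first token sits during one of the two slots in which this piece is performed, and so
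the two meet.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:small}]
Apply Lemma~\ref{lem:complete} with $\Sigma_0=\Sigma$, and take the agents on $S$ as tokens. Acquaint each team
internally as in Section~\ref{sec:alldegrees}, and give the teams distinct colors. Apply
Lemma~\ref{lem:interleave} with each of the first $t$ colorings. Then move the token on $v$ to $f(v)$ for all
$v\in S$, and apply the lemma with the last coloring. Every color has now been in the view of every token, so all
the tokens have met. The number of rounds is $O(\frac nd\Lambda)$.
\end{proof}

\subsection{Graphs of large diameter}\label{sec:large}

When the diameter is large, a token cannot afford to return to its seat many times. However, we can now find
many disjoint balls, and make two blocks of tokens meet in each of them.

\begin{proof}[Proof of Claim~\ref{claim:large}]
There are at least $\frac1{13}\log_{1000}n$ radii of the form $1000^j\ceil{n^{1/4}}$, $j\ge0$, that are at most
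$n^{1/3}$. Since no ball has more than $n$ vertices, one of them satisfies
\[
  \beta(1000\rho)\le10^{39}\beta(\rho).
\]
In particular, both $\rho$ and $70\rho$ are good. Put $m=\beta(\rho)$. Then $m\ge\rho\ge n^{1/4}$. A shortest path
of length $\diam(G)$ carries the centers of $\Omega(n^{1/6})$ disjoint balls of radius $\rho$, and so
$m=O(n^{5/6})$.

Choose a maximal set of centers $o_1,\dots,o_M$ at pairwise distances greater than $10\rho$. The balls
$B(o_j,5\rho)$ are disjoint and the balls $B(o_j,10\rho)$ cover the graph, so $M=\Theta(n/m)$. Joining centers at
distance at most $21\rho$ gives a connected graph. The vertices of a connected graph can be ordered so that
consecutive ones are within distance $3$ (see, e.g., the proof of Theorem~2.1 in~\cite{AS}). We may thus assume
that $o_j$ and $o_{j+1}$ are within distance $63\rho$ in $G$.

\medskip\noindent{\bf Meeting inside a ball.}
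Apply Section~\ref{sec:tours} to $B(o_j,\rho)$, split its seats into two nearly equal parts, and apply
Lemma~\ref{lem:complete} to one part. Let $B_j$ consist of $m'=\floor{m/(1000Q)}$ seats from the resulting set,
and let $A_j$ consist of $m'$ seats from the other part. Divide the agents on $A_j$ evenly among the $k$ colors,
and leave those on $B_j$ uncolored. Run a phase with each of the first $t$ colorings, move the agents on $B_j$
according to $f$, run a phase with the last coloring, and undo everything. This acquaints every agent on $A_j$
with every agent on $B_j$ in $O(\frac md\Lambda)$ rounds. It touches only $B(o_j,5\rho)$, so it can be done for all
$j$ simultaneously. We call this a \emph{meeting step}.

Let $S=\bigcup_j(A_j\cup B_j)$. This set is spread and has size $2Mm'=\Omega(n)$. Take its agents as tokens, and
regard $A_1,B_1,\dots,A_M,B_M$ as the vertices of a path, each holding a block of $m'$ tokens.

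\medskip\noindent{\bf Moving the blocks.}
Any permutation of the blocks that moves each of them by at most two positions can be performed in $O(m/d)$
rounds. Indeed, a token on $A_j\cup B_j$ has its destination in $B(o_j,70\rho)$. Give it a path by applying
Corollary~\ref{cor:paths} to this ball. The path has length $O(m/d)$ and stays in $B(o_j,350\rho)$. A vertex lies in
at most $\beta(351\rho)/\beta(\rho)=O(1)$ of the balls $B(o_j,350\rho)$. Hence each cell gets $O(m/d)$ visits in
expectation, and Lemma~\ref{lem:routing} applies.

\medskip\noindent{\bf The strategy.}
First acquaint the agents within each ball $B(o_j,\rho)$, and undo these rounds. By Theorem~\ref{thm:AS} this takes
$O(dm)=O(n/d)$ rounds, and it handles the pairs inside each block.

Next, simulate on the blocks a strategy of $O(M)$ rounds that acquaints all the agents of the $2M$-vertex path. At
the start and after each simulated round, make all neighboring blocks meet, as follows. One meeting step handles
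the pairs $(A_j,B_j)$. For the pairs $(B_j,A_{j+1})$ with $j$ odd, exchange the blocks on $B_j$ and $B_{j+1}$,
perform a meeting step, and exchange them back. Do the same for even $j$. In the end every two blocks have met.
The number of rounds is $O(M\cdot\frac md\Lambda)=O(\frac nd\Lambda)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Open Problems}\label{sec:open}

The threshold $\log n$ enters our proof in Lemma~\ref{lem:complete}, where the choice of a seat is worth about
$\log n$ bits. We have no matching lower bound at that point.

\begin{problem}
Is Theorem~\ref{thm:main} tight when $d/\log n\to\infty$ and $d<n^{0.9}$? In particular, is there a sequence of
vertex-transitive graphs of degree $d=n^{o(1)}$ for which $\AC(G)\cdot d/n$ is unbounded?
\end{problem}

\begin{problem}
Which vertex-transitive graphs share with the hypercube the property that $\AC(G)=(1+o(1))\,n/d$?
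\end{problem}

Corollary~\ref{cor:main} fails for general regular graphs, which may have bottlenecks of the kind studied
in~\cite{BST}.

\begin{problem}
Characterize the $d$-regular graphs with $d=O(\log n)$ that satisfy $\AC(G)=O(n/d)$.
\end{problem}

\end{document}
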